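\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\av[1]{\langle #1\rangle}

\title{A short proof of the asymptotic formula for\\ multiple coverings by arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M_\Z(s)$ be the largest $M$ for which finitely many arithmetic progressions, no more than $s$ of
them sharing a modulus, can cover every integer at least $M$ times. Balister and Walker Mackay recently
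proved that $M_\Z(s)=e^\gamma s(\log s+(2\log2+o(1))\log\log s)$, together with the corresponding formula
for rings of $S$-integers in global fields. We give a short proof of their theorem in its full generality.
The lower bound comes from three applications of one inequality for random translates, and the upper
bound from a single moment recursion. The proof also gives an explicit rate for the $o(1)$ term.
\end{abstract}

\section{Introduction}

Finitely many arithmetic progressions form a \emph{covering system} if every integer lies in one of them.
The notion is due to Erd\H os~\cite{erdos}, whose best known question on the subject was answered when
Hough~\cite{Hough} showed that the least modulus of a covering system with distinct moduli is bounded.
Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} developed Hough's argument into the
\emph{distortion method}, which Klein, Koukoulopoulos and Lemieux~\cite{KKL} applied to systems in which
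a modulus may occur $s$ times. Balister and Walker Mackay~\cite{BWM} then determined, to second order,
how many times over such a system can cover~$\Z$. Our aim is to simplify the proof of their result,
which is stated for a more general ring $\cO$ in the following terms.

\begin{definition}[Multiplicity, coverage]
 Let $\cA$ be a finite multiset of cosets of ideals of~$\cO$. Its \emph{multiplicity} is the largest
 number of its members that are cosets of the same ideal. Its \emph{coverage function} sends $x\in\cO$
 to the number of members that contain~$x$.
\end{definition}

\begin{definition}[$M$-cover, $M_\cO(s)$]
 We call $\cA$ an \emph{$M$-cover} if its coverage function is at least $M$ everywhere, and write
 $M_\cO(s)$ for the supremum of the integers $M$ admitting an $M$-cover of multiplicity at most~$s$.
\end{definition}

\begin{theorem}\label{thm:main}
 Let $K$ be a global field, $S$ a finite set of primes of its ring of integers, and $\cO$ the ring of
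 $S$-integers of~$K$. Write $\gamma$ for the Euler--Mascheroni constant and $\alpha_\cO$ for the residue
 at $1$ of the zeta function of~$\cO$. Then, as $s\to\infty$,
 \[
  M_\cO(s)=e^\gamma\alpha_\cO\,s\Bigl(\log s+(2\log2)\log\log s
  +O_\cO\bigl(\sqrt{\log\log s}\,\log\log\log s\bigr)\Bigr).
 \]
\end{theorem}

With $o_\cO(\log\log s)$ as the error term, this is the main theorem of~\cite{BWM}. In our proof the
constant $2\log2$ arises in the same way on both sides. A certain divisor function has $r$th moment
$O((\log s)^{2^r-1})$, and $2\log2$ is the derivative of this exponent at $r=1$. We take $r$ just below
$1$ for the lower bound and just above $1$ for the upper bound.

For the lower bound we keep the building block of~\cite{BWM}: cosets of many ideals are placed through
a common random point, and each is intersected with one of $n$ blocks of residues modulo a large prime,
chosen at random. The simplification lies in how these blocks are assembled and analysed. We use an
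inequality for random translates that needs only a second moment (Lemma~\ref{lem:translates}, a standard
maximal form of an estimate found in Maurer~\cite{Maurer}). It gives the main term, balances the blocks,
and spreads the additional coverage evenly. As a result we can do without the reduction to hyperplane
covers, the recursive packing, the size-biased concentration estimate and the truncation used in~\cite{BWM}.

For the upper bound we follow~\cite{BWM} in distorting only at large primes and in using a moment of
order close to~$1$. Our distortion rule is simpler: we choose uniformly among the residues that are covered
at most twice as often as the average. One induction then bounds all the moments required, so there is
no need to identify an extremal configuration, or to treat ideals with several large prime factors by
a separate second moment calculation. That convexity can be applied directly to a distorted measure was
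shown by Dai, Li, Li and Yi~\cite[\S2.2]{DLLY}. For $\cO=\Z$ the moment bound in Lemma~\ref{lem:moment}
follows from their comparison theorem, and the telescoping step in our direct proof is the one they use
for the Lorentz--Tchen inequality~\cite{Tchen}.

Apart from basic facts about ideals, the only result we quote without proof is Theorem~\ref{thm:primes} below.

\section{Number theoretic background}

The ring $\cO$ is a Dedekind domain, so its non-zero ideals factor uniquely into primes and the Chinese
remainder theorem applies. The \emph{norm} $N(I):=|\cO/I|$ of a non-zero ideal is finite and completely
multiplicative, and the zeta function is $\zeta_\cO(w):=\sum_{I\ne0}N(I)^{-w}$.

Throughout, $P$ is a non-zero prime ideal and $p$ is its norm. Sums and products indexed by $p$ run over
prime ideals, so the same norm may occur repeatedly. Implied constants depend only on~$\cO$ (in particular,
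never on~$r$), and $s$ is sufficiently large in terms of~$\cO$. We put
\[
 \kappa:=e^\gamma\alpha_\cO\qquad\text{and}\qquad L:=\log s.
\]

\begin{theorem}\label{thm:primes}
 For $x\ge2$, the number of primes of norm at most $x$ is $O(x/\log x)$, and
 \[
  R(x):=\prod_{p\le x}\Bigl(1-\frac1p\Bigr)^{-1}=\kappa\log x+O(1).
 \]
\end{theorem}

The first statement is a weak form of the prime ideal theorem (\cite{Landau} and \cite[Theorem~5.12]{RosenBook}),
and the second is Rosen's version of Mertens' theorem~\cite[Theorems 2 and~3]{Rosen}. Passing from $K$ to $\cO$
deletes finitely many primes, which multiplies the residue and, for large~$x$, the product by the same constant.
The first statement gives $\sum_{p>x}p^{-2}=O(1/x)$, so the logarithm of the second reads
\begin{equation}\label{e:mertens}
 \sum_{p\le x}\frac1p=\log\log x+C_\cO+O(1/\log x)
\end{equation}
for some constant~$C_\cO$. Both halves of the proof lead to the Euler factors in the next lemma.

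\begin{lemma}\label{lem:euler}
 Let $0<r\le2$ and $g_r(p):=\sum_{v\ge1}\bigl((v+1)^r-v^r\bigr)p^{-v}$. Then, for $2\le y\le x$,
 \[
  \prod_{p\le y}\bigl(1+g_r(p)\bigr)=O\bigl((\log y)^{2^r-1}\bigr)
  \qquad\text{and}\qquad
  \prod_{y<p\le x}\bigl(1+2g_r(p)\bigr)=O\bigl((\log x/\log y)^6\bigr).
 \]
\end{lemma}
\begin{proof}
We have $g_r(p)=(2^r-1)/p+O(p^{-2})$ and $2(2^r-1)\le6$. Now use $1+u\le e^u$ and~\eqref{e:mertens}.
\end{proof}

\section{A first lower bound}

We write $\av f$ for the average of a function $f$ on a finite set.

\begin{lemma}\label{lem:translates}
 Let $\Gamma$ be a finite abelian group, let $f\colon\Gamma\to[0,\infty)$, and let $U_1,\dots,U_k$
 be independent and uniform on~$\Gamma$. Then
 \[
  \E\biggl[\min_{x\in\Gamma}\sum_{i=1}^kf(x-U_i)\biggr]\ge k\av f-\sqrt{2k\av{f^2}\log|\Gamma|}.
 \]
\end{lemma}
\begin{proof}
Call the minimum $Z$, and let $\lambda>0$. Since $e^{-u}\le1-u+u^2/2$ for $u\ge0$, we have
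$\av{e^{-\lambda f}}\le\exp(-\lambda\av f+\lambda^2\av{f^2}/2)$. Using Jensen's inequality, and then
bounding a maximum over $x$ by a sum, we get
\[
 e^{-\lambda\E[Z]}\le\E[e^{-\lambda Z}]\le|\Gamma|\av{e^{-\lambda f}}^k
 \le|\Gamma|\exp\bigl(-\lambda k\av f+\lambda^2k\av{f^2}/2\bigr).
\]
So $\E[Z]\ge k\av f-\lambda k\av{f^2}/2-\lambda^{-1}\log|\Gamma|$, and it remains to optimise over~$\lambda$.
\end{proof}

In this section and the next we set
\[
 z:=s/L^4,\qquad\nu:=\lceil L\rceil,\qquad Q:=\prod_{p\le z}P^\nu.
\]

\begin{definition}[$\tau$]
 For $x\in\cO/Q$, let $\tau(x)$ be the number of ideals $D\mid Q$ with $x\in D$.
\end{definition}

\begin{lemma}\label{lem:tau}
 We have $\av\tau=\kappa\log z+O(1)$, and $\av{\tau^r}=O(L^{2^r-1})$ for $0<r\le2$.
\end{lemma}
\begin{proof}
Let $v_P(x)$ be the largest $v\le\nu$ with $x\in P^v$, so that $\tau=\prod_{p\le z}(1+v_P)$.
For uniform $x$ the $v_P$ are independent, and $\Prob(v_P\ge v)=p^{-v}$ for $0\le v\le\nu$. Hence
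\[
 \av{\tau^r}=\prod_{p\le z}\biggl(1+\sum_{v=1}^\nu\bigl((v+1)^r-v^r\bigr)p^{-v}\biggr),
\]
and the second claim follows from Lemma~\ref{lem:euler}. When $r=1$ the product equals
$R(z)\prod_{p\le z}(1-p^{-\nu-1})=R(z)(1-O(2^{-\nu}))$, so the first follows from Theorem~\ref{thm:primes}.
\end{proof}

\begin{corollary}\label{c:spread}
 Suppose that $n\ge1$, that $0\le f\le\tau/n$ on $\cO/Q$, and that $k\le ns$. Then there are
 $u_1,\dots,u_k\in\cO/Q$ such that $\sum_{i=1}^kf(x-u_i)\ge k\av f-O(s)$ for every~$x$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:tau} gives $\av{f^2}=O(L^3/n^2)$, and Theorem~\ref{thm:primes} gives
$\log N(Q)=O(\nu z)=O(s/L^3)$. The square root in Lemma~\ref{lem:translates} is therefore~$O(s)$.
\end{proof}

\begin{corollary}\label{c:first}
 There is an $M$-cover of multiplicity $s$ that uses only divisors of $Q$ and has
 $M\ge\kappa s\log z-O(s)$.
\end{corollary}
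\begin{proof}
Apply Corollary~\ref{c:spread} with $n=1$, $f=\tau$ and $k=s$. The cosets $u_i+D$, for $i\le s$ and
$D\mid Q$, have coverage function $\sum_i\tau(x-u_i)$.
\end{proof}

\section{Improving the lower bound}

We now add cosets of the ideals $DP$ with $D\mid Q$ and $z<p\le ns$. Fix an integer $n$ with
$2\le n\le L^2$ and a real number $r$ with $\frac12\le r<1$, and put
\[
 \eta:=(n\log n)^{1-r}L^{2^r-2}.
\]

\begin{definition}[$W$]
 Given a colouring $\chi$ of the divisors of $Q$ by the elements of $\Z/n\Z$, define, for $x\in\cO/Q$,
 \[
  W(x):=\min_{c\in\Z/n\Z}\bigl|\{D\mid Q:x\in D\text{ and }\chi(D)=c\}\bigr|.
 \]
\end{definition}

Clearly $0\le W\le\tau/n$. If $\eta$ is small then the upper bound can almost be attained on average.

\begin{lemma}\label{lem:colour}
 There is a colouring for which $n\av W\ge\av\tau-O(\eta L)$.
\end{lemma}
\begin{proof}
Choose the colours independently and uniformly, and write $A:=2n\log n$. For fixed~$x$, apply
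Lemma~\ref{lem:translates} with $\Gamma=\Z/n\Z$, with $f$ the indicator function of~$0$, and with the $U_i$
the colours of the $\tau(x)$ divisors of $Q$ that contain~$x$. This gives
$n\E[W(x)]\ge\tau(x)-\sqrt{A\tau(x)}$. As also $W\ge0$,
\[
 \tau(x)-n\E[W(x)]\le\tau(x)\min\bigl\{1,(A/\tau(x))^{1/2}\bigr\}\le A^{1-r}\tau(x)^r,
\]
where the last step uses $0\le1-r\le\frac12$. By Lemma~\ref{lem:tau}, the average over $x$ of the right-hand
side is $O(\eta L)$. Any colouring with $\av W\ge\E[\av W]$ will therefore do.
\end{proof}

\begin{lemma}\label{lem:lower}
 $M_\cO(s)\ge\kappa s\log(ns)-O(s+\eta s\log L)$.
\end{lemma}
\begin{proof}
Fix a colouring $\chi$ as in Lemma~\ref{lem:colour}. For each prime $P$ with $z<p\le ns$, split $\cO/P$ into
blocks $B_{P,c}$, $c\in\Z/n\Z$, of size at most $\lceil p/n\rceil$. For $u\in\cO/Q$ let
\[
 \cA(P,u):=\bigl\{(u+D)\cap(b+P):D\mid Q,\ b\in B_{P,\chi(D)}\bigr\}.
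\]
This collection consists of at most $\lceil p/n\rceil$ cosets of each ideal~$DP$. If the residue of $x$
modulo $P$ lies in $B_{P,c}$, then $x$ is covered once for each $D$ of colour $c$ that contains $x-u$.
So $\cA(P,u)$ covers each $x$ at least $W(x-u)$ times, whichever prime $P$ was used.

Without exceeding multiplicity $s$, we may take $k_P:=\lfloor s/\lceil p/n\rceil\rfloor$ such collections
for each~$P$. Since $n^2s\le z^2<p^2$, we have
\[
 \frac{ns}p\ge k_P\ge\frac{ns}{p+n}-1\ge\frac{ns}p-2.
\]
Write $h:=\log(ns/z)=O(\log L)$. By \eqref{e:mertens} and Theorem~\ref{thm:primes}, the total number
of collections is
\[
 k:=\sum_{z<p\le ns}k_P=ns\log\Bigl(1+\frac h{\log z}\Bigr)+O\Bigl(\frac{ns}L\Bigr)
 =\frac{ns}{\log z}\bigl(h+O(1)\bigr).
\]
In particular $k\le ns$, so we can choose their points $u_1,\dots,u_k$ by Corollary~\ref{c:spread} with $f=W$.
By Lemmas \ref{lem:tau} and~\ref{lem:colour}, the number of times they cover any given element is then at least
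\[
 k\av W-O(s)\ge\frac kn\bigl(\kappa\log z-O(1+\eta L)\bigr)-O(s)\ge\kappa sh-O(s+\eta s\log L).
\]
None of the ideals $DP$ divides $Q$, so we may add the cover from Corollary~\ref{c:first} and still have
multiplicity at most~$s$. Since $h+\log z=\log(ns)$, this proves the lemma.
\end{proof}

\section{The distortion method}

We turn to the upper bound, for which we fix real numbers $y\ge2$ and $1<r\le2$. Take an $M$-cover of
multiplicity at most $s$ and discard its cosets of the zero ideal, leaving an $(M-s)$-cover~$\cA$.
As in \cite{Balister,BWM}, we shall construct a random point whose expected coverage is small.

List the primes as $P_1,P_2,\dots$, with norms $p_1\le p_2\le\cdots$. Now choose $J$ and $\nu$ so that
every ideal used by $\cA$ divides $Q:=(P_1\cdots P_J)^\nu$, and write the elements of $\cO/Q$ as
$x=(x_1,\dots,x_J)$ with $x_j\in\cO/P_j^\nu$.

\begin{definition}[$f_j$, $\beta_j$]
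 For $1\le j\le J$, let $f_j$ be the coverage function of those members of $\cA$ whose ideal has $P_j$ as its
 last prime factor, and let $\beta_j$ be the average of $f_j$ over the coordinate~$x_j$. Let $f_0$ be the
 number of copies of $\cO$ in~$\cA$.
\end{definition}

Thus $f_j$ depends only on $x_1,\dots,x_j$, and $\beta_j$ only on $x_1,\dots,x_{j-1}$. We generate
$X=(X_1,\dots,X_J)$ one coordinate at a time. Given $X_1,\dots,X_{j-1}$, choose $X_j$ uniformly from all
of $\cO/P_j^\nu$ if $p_j\le y$, and uniformly from the set
\[
 \bigl\{x_j:f_j(X_1,\dots,X_{j-1},x_j)\le2\beta_j(X_1,\dots,X_{j-1})\bigr\}
\]
if $p_j>y$. By Markov's inequality this set contains at least half of $\cO/P_j^\nu$. Hence, for any $a\in\cO$
and $1\le v\le\nu$,
\begin{equation}\label{e:distort}
 \Prob(X_j\in a+P_j^v\mid X_1,\dots,X_{j-1})\le c_jp_j^{-v},\qquad\text{where}\quad
 c_j:=\begin{cases}1,&\text{if }p_j\le y;\\2,&\text{if }p_j>y.\end{cases}
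\end{equation}

\begin{lemma}\label{lem:split}
 $\displaystyle M\le s+sR(y)+\sum_{j\le J:\,p_j>y}\E\bigl[(2\beta_j(X))^r\bigr]$.
\end{lemma}
\begin{proof}
We have $M-s\le\sum_{j=0}^J\E[f_j(X)]$. If all prime factors of $I$ have norm at most~$y$, then $X$ lies in
a given coset of $I$ with probability $1/N(I)$. So $f_0$ and the terms with $p_j\le y$ contribute at most
$sR(y)$ in total. If $p_j>y$ then $f_j(X)\le f_j(X)^r\le(2\beta_j(X))^r$, because $f_j(X)$ is a
non-negative integer.
\end{proof}

\section{The upper bound: bounding the moments}

For a function $F$ on $\cO/Q$, write $\|F\|:=\E[|F(X)|^r]^{1/r}$. Let $\cF_j$ be the set of coverage
functions of all collections of multiplicity at most $s$ whose ideals divide $(P_1\cdots P_j)^\nu$.
These collections need not be related to~$\cA$.

\begin{lemma}\label{lem:moment}
 For $0\le j\le J$, the quantity $\mu_j:=\max_{F\in\cF_j}\|F\|$ satisfies
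 \[
  \mu_j^r\le s^r\prod_{i=1}^j\bigl(1+c_ig_r(p_i)\bigr).
 \]
\end{lemma}
\begin{proof}
We use induction on $j$, starting from $\mu_0=s$. Let $j\ge1$ and $F\in\cF_j$. Write $F=\sum_{v\ge0}G_v$,
where $G_v$ counts the cosets of the form $a+DP_j^v$ with $P_j\nmid D$, and let $F_v$ be the coverage
function of the corresponding cosets $a+D$. Then $F_v\in\cF_{j-1}$ and $G_v\le F_v$, and both functions vanish
for $v>\nu$. Since $a+DP_j^v=(a+D)\cap(a+P_j^v)$, it follows from \eqref{e:distort} that
\begin{equation}\label{e:cond}
 \E[G_v(X)\mid X_1,\dots,X_{j-1}]\le q_vF_v(X),
\end{equation}
where $q_0:=1$ and $q_v:=c_jp_j^{-v}$ for $v\ge1$. Note that $q_0\ge q_1\ge\cdots$, as $c_j\le2\le p_j$.

If $0\le a\le A$, $0\le b\le B$ and $B>0$, then convexity of the $r$th power gives
\[
 (a+b)^r-a^r\le(A+b)^r-A^r\le\frac bB\bigl((A+B)^r-A^r\bigr).
\]
Put $H_v:=F_0+\dots+F_v$ and $H_{-1}:=0$. Taking $a=G_0+\dots+G_{v-1}$, $b=G_v$, $A=H_{v-1}$ and $B=F_v$,
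and summing over $v$, we obtain the pointwise bound
\[
 F^r\le\sum_{v\ge0}\frac{G_v}{F_v}\bigl(H_v^r-H_{v-1}^r\bigr),
\]
in which terms with $F_v=0$ are read as zero. The functions $F_v$ and $H_v$ depend only on the first $j-1$
coordinates, so \eqref{e:cond} and summation by parts yield
\[
 \|F\|^r\le\sum_{v\ge0}q_v\bigl(\|H_v\|^r-\|H_{v-1}\|^r\bigr)=\sum_{v\ge0}(q_v-q_{v+1})\|H_v\|^r.
\]
By Minkowski's inequality $\|H_v\|\le(v+1)\mu_{j-1}$, and hence
\[
 \|F\|^r\le\mu_{j-1}^r\sum_{v\ge0}(q_v-q_{v+1})(v+1)^r=\mu_{j-1}^r\bigl(1+c_jg_r(p_j)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
 $M_\cO(s)\le\kappa s\log y+O\bigl(s+s\,(r-1)^{-7}(s/y)^{r-1}(\log y)^{2^r-2}\bigr)$.
\end{lemma}
\begin{proof}
Decompose $F=f_j$ as in the previous proof. Here $G_0=0$, and the average of $G_v$ over $x_j$ is
$p_j^{-v}F_v$. Thus $\beta_j=\sum_{v\ge1}p_j^{-v}F_v$, and so $\|\beta_j\|\le2\mu_{j-1}/p_j$.

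Suppose that $2^my<p_j\le2^{m+1}y$ for an integer $m\ge0$. Then $\log p_j/\log y\le m+2$, so
Lemmas \ref{lem:moment} and~\ref{lem:euler} give
\[
 \E\bigl[(2\beta_j(X))^r\bigr]=O\bigl((2^my)^{-r}s^r(\log y)^{2^r-1}(m+2)^6\bigr).
\]
By Theorem~\ref{thm:primes} there are $O(2^my/\log y)$ such~$j$. The sum in Lemma~\ref{lem:split} is therefore
\[
 O\biggl(s\,(s/y)^{r-1}(\log y)^{2^r-2}\sum_{m\ge0}(m+2)^62^{-m(r-1)}\biggr).
\]
The series is $O((r-1)^{-7})$ and $R(y)=\kappa\log y+O(1)$, so Lemma~\ref{lem:split} gives the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put
\[
 \theta:=2\log2,\qquad\ell:=\log L,\qquad\delta:=\ell^{-1/2},\qquad t:=4\sqrt\ell\,\log\ell.
\]
Then $t=o(\ell)$ and $e^{-\delta t}=\ell^{-4}$. Since $2^{1\pm\delta}-2=\pm\theta\delta+O(\delta^2)$ and
$L^{\delta^2}=e$, we also have
\[
 L^{2^{1\pm\delta}-2}=O(L^{\pm\theta\delta}).
\]
Apply Lemma~\ref{lem:lower} with $r=1-\delta$ and $n=\lfloor L^\theta e^{-t}\rfloor$, noting that $2\le n\le L^2$.
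Then $\eta=O(e^{-\delta t}\log n)=O(\ell^{-3})$, so
\[
 M_\cO(s)\ge\kappa s(L+\theta\ell-t)-O(s).
\]
Apply Lemma~\ref{lem:upper} with $r=1+\delta$ and $y=sL^\theta e^t$, noting that $\log y\le2L$.
The error term is $O(s+s\delta^{-7}e^{-\delta t})=O(s)$, so
\[
 M_\cO(s)\le\kappa s(L+\theta\ell+t)+O(s).
\]
Together these give $M_\cO(s)=\kappa s(L+\theta\ell+O(t))$, which is Theorem~\ref{thm:main}.\qed

\end{document}
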